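\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\pt}{\partial_t}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\brho}{\boldsymbol{\rho}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Degenerate parabolic equations with monotone flux]
{Well-posedness for degenerate parabolic equations with an arbitrary monotone flux}
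\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence, $L^1$ comparison and stability of entropy solutions of
$$
b(u)_t+\Div\ff(u)-\Div\fa(u,\nabla u)+\psi(u)=f
$$
with bounded data and zero Dirichlet condition. In a convex or $C^1$ domain the results hold for every continuous flux $\fa$ that is monotone in the gradient. No coercivity, growth condition or potential is required, and the degeneracy may be anisotropic. Discontinuous fluxes are admitted under a condition at zero gradient. Lipschitz domains are admitted under a condition met by all potential, superlinearly coercive or bounded fluxes. Solutions are defined by one family of inequalities, indexed by a level and a slope, in which no gradient of $u$ appears. In particular we solve the existence problem for doubly nonlinear anisotropic degenerate equations, recorded as open by Andreianov, Bendahmane, Karlsen and Ouaro, and we obtain well-posedness for flux-saturated and total variation diffusions with nonlinear convection.
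\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and the hypotheses}
Let $\Om\subset\R^N$ be a bounded Lipschitz domain, $T>0$, $Q=(0,T)\times\Om$ and $\Sigma=(0,T)\times\partial\Om$. The subject of this paper is the problem
$$
\begin{cases}
\pt b(u)+\Div\ff(u)-\Div\fa(u,\nabla u)+\psi(u)=f&\text{in }Q,\\
b(u)|_{t=0}=b(u_0)\ \text{ in }\Om,\qquad u=0\ \text{ on }\Sigma.
\end{cases}
\leqno(P)
$$
The data and the lower order terms satisfy
$$
\left|\begin{array}{l}
b,\psi:\R\to\R\text{ and }\ff:\R\to\R^N\text{ are continuous and vanish at }0;\\
b,\psi\text{ are nondecreasing, }(b+\psi)(\R)=\R;\quad u_0\in L^\infty(\Om),\ f\in L^\infty(Q).
\end{array}\right.
\leqno(H_1)
$$
The main hypothesis on the diffusion flux is monotonicity:
$$
\left|\begin{array}{l}
\fa:\R\times\R^N\to\R^N\text{ is Borel and bounded on bounded sets, }\fa(r,0)=0,\\
(\fa(r,\xi)-\fa(r,\xi'))\cdot(\xi-\xi')\ge0\quad\text{for all }r,\xi,\xi'.
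\end{array}\right.
\leqno(H_2)
$$
Jumps of $\fa(r,\cdot)$ are understood to be filled in by the maximal monotone extension
\begin{equation}\label{eq:A}
\A(r,\xi):=\{\zeta\in\R^N\,|\,(\zeta-\fa(r,\xi'))\cdot(\xi-\xi')\ge0\text{ for all }\xi'\}.
\end{equation}
By monotonicity, $h(r,e):=\lim_{s\downarrow0}\fa(r,se)\cdot e$ exists for every $e\in\R^N$. Regularity in $r$ is needed only at zero gradient:
$$
\text{for each $e$, this limit is locally uniform in $r$ and $h(\cdot,e)$ is continuous.}
\leqno(H_3)
$$

\begin{rem}\label{rem:examples}
If $\fa$ is continuous, $(H_3)$ holds with $h=0$. Thus $(P)$ contains $u_t=\Div\tilde\fa(u,\nabla u)$ for \emph{every} continuous $\tilde\fa$ that is monotone in its second argument. The following operators, and all their sums, satisfy $(H_2)$, $(H_3)$.

(i) Anisotropic doubly nonlinear diffusions
\begin{equation}\label{eq:BK}
\sum_{i=1}^N\partial_i\bigl(|\partial_iA_i(u)|^{p_i-2}\partial_iA_i(u)\bigr),\qquad1<p_i<\infty,
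\end{equation}
where the $A_i$ are locally Lipschitz, nondecreasing and unrelated to each other.

(ii) Saturated diffusions, such as $\fa=\xi/\sqrt{1+|\xi|^2}$ and $\fa=|r|\xi/\sqrt{r^2+|\xi|^2}$.

(iii) Total variation and crystalline diffusions, $\A(r,\xi)=\kappa(r)\,\partial\|\xi\|$, with a continuous mobility $\kappa\ge0$ and any seminorm $\|\cdot\|$.

(iv) The fluxes $A(r)\xi$, with a locally bounded Borel matrix $A\ge0$, and $\fa_0(r,\phi'(r)\xi)$, with $\fa_0$ continuous of Leray--Lions type and $\phi$ Lipschitz and nondecreasing.

Merely continuous $\phi$ or $A_i$ become Lipschitz when $u+\phi(u)$ or $u+\sum A_i(u)$ is taken as the unknown. This change preserves the form of $(P)$.
\end{rem}

Under these hypotheses there is no $L^1$ estimate on $\fa(u,\nabla u)$. One becomes available if
$$
\left|\begin{array}{l}
\text{for all $M,\eps>0$ there is $C$ such that}\\
|\fa(r,\xi)|\le\eps\,\fa(r,\xi)\cdot\xi+C\quad\text{for }|r|\le M,\ \xi\in\R^N.
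\end{array}\right.
\leqno(H_{int})
$$
Well-posedness requires this only in rough domains. Our last hypothesis is
$$
\text{$\Om$ is convex, or $\Om$ is of class $C^1$, or $(H_{int})$ holds.}
\leqno(H_4)
$$

\begin{rem}\label{rem:int}
Condition $(H_{int})$ is stable under sums and holds for bounded fluxes. It holds if $\fa(r,\cdot)$ is a subgradient of a convex function $\Phi(r,\cdot)$ with $\Phi(r,0)=0$, because then $R|\fa(r,\xi)|\le\fa(r,\xi)\cdot\xi+\sup_{|\xi'|\le R}\Phi(r,\xi')$. It also holds if $\fa(r,\xi)\cdot\xi/|\xi|\to\infty$ as $|\xi|\to\infty$, locally uniformly in $r$, because monotonicity gives $R|\fa|\le\fa\cdot\xi+C_R(1+|\xi|)$.
\end{rem}

\subsection{Notions of solution and earlier results}
When $\fa=0$, problem $(P)$ is a conservation law, so entropy conditions in the sense of Kruzhkov \cite{Kr} cannot be avoided. They have been extended to second order equations along three separate lines.

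The first line concerns isotropic degeneracy. It starts from Carrillo \cite{Ca}, who treated $\Delta\phi(u)$, and from the elliptic-parabolic theory of Alt and Luckhaus \cite{AL} and Carrillo and Wittbold \cite{CW}. Andreianov, Bendahmane, Karlsen and Ouaro \cite{ABKO}, whose paper is our starting point, proved well-posedness for Leray--Lions fluxes $\fa_0(u,\nabla\phi(u))$. They assume a Lipschitz type dependence on $u$, restrict the set where $\phi$ degenerates, and need a structure condition linking $b$ and $\phi$ for stability. For $b(u)_t+\Div F(u)-\Delta u=f$, Andreianov and Wittbold \cite{AnW} obtained extremal solutions, and stability for Lipschitz $F$, without a structure condition. All these works rest on a Sobolev estimate for $\phi(u)$.

The second line concerns anisotropic degeneracy, where no function of $u$ need have a full gradient. For fluxes $A(u)\nabla u$, Chen and Perthame \cite{CP} introduced a formulation with a chain rule and an explicit dissipation term; see also Bendahmane and Karlsen \cite{BK1} and, for the Dirichlet problem, Li and Wang \cite{LW}. Bendahmane and Karlsen \cite{BK2} proved uniqueness for doubly nonlinear anisotropic operators, and existence is stated as an open problem in \cite[Section~1.2]{ABKO}. The usual identification of a nonlinear flux by Minty's argument needs convergence of the energy, which is not available once shocks dissipate part of it. Nastasi, Pe\~na Ayala and Vestberg \cite{NPV} proved existence and uniqueness for a class of anisotropic equations whose exponents are close enough for a power of $u$ to have a gradient. We know of no existence result for \eqref{eq:BK} with general $A_i$ and $\ff$.

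The third line concerns fluxes that stay bounded as $|\nabla u|\to\infty$. It includes the total variation flow \cite{ABCM} and the flux-saturated equations of Andreu, Caselles, Maz\'on and Moll \cite{ACM,ACMM} and Giacomelli, Moll and Petitta \cite{GMP}. This theory uses $BV$ truncations of $u$, a convex potential of linear growth, and conditions on its recession function and its dependence on $u$. Saturated diffusion with convection was proposed by Kurganov and Rosenau \cite{KR}.

Each of these notions is tied to a function space dictated by the growth of $\fa$. To our knowledge none of them applies to a general monotone flux, or even to the sum of operators (i) and (ii) of Remark~\ref{rem:examples}. We give a notion that uses no such space, and prove well-posedness under $(H_1)$--$(H_4)$. We do not treat nonzero boundary values, unbounded data or fluxes depending on $(t,x)$.

\subsection{The method and the plan of the paper}
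Let $\sigma=\fa(u,\nabla u)$. For a level $k$ and a slope $\xi$, monotonicity gives formally
$$
\delta(u-k)\,(\sigma-\fa(k,\xi))\cdot(\nabla u-\xi)\ge0 .
$$
This inequality is linear in the four quantities
$$
\rho=\delta(u-k),\qquad P=\rho\nabla u,\qquad J=\rho\sigma,\qquad m=\rho\,\sigma\cdot\nabla u .
$$
Here $P$ is the distributional gradient of $\one_{[u>k]}$, and $m$ is the dissipation of the Kruzhkov entropy at level $k$. Both make sense for any bounded $u$ once $J$ is given. We take the inequality as the definition of a solution. Being linear, it is stable under weak limits and under convex combinations.

After mollification in $(t,x)$, the choice $\xi=P/\rho$ gives $m\rho\ge P\cdot J$. This is a form of Fitzpatrick's inequality for maximal monotone operators \cite{Fi}. It is exactly the sign needed in Perthame's uniqueness argument \cite{Pe} for the kinetic formulation \cite{LPT}. Since it involves only one solution and one mollifier, we compare two solutions by applying it to their average, viewed as a measure-valued solution \cite{DP,EGH}. For the same reason the one-sided mollifiers of \cite{Ca} cannot be used at the boundary. We use even mollifiers, and obtain the sign of the boundary term from the fact that $\Om$ receives at most half of their mass. The flux is identified last, from the vanishing of $m\rho-P\cdot J$ in the limit, so convergence of the energy is never needed. Flat parts of $b+\psi$ are handled by monotone perturbations, an idea taken from Ammar and Wittbold \cite{AmW} and from \cite{AnW}.

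Section~\ref{sec:results} contains the definitions and theorems, and Section~\ref{sec:lemmas} four lemmas. The contraction estimate is proved in Section~\ref{sec:contraction}. Section~\ref{sec:apriori} deals with regularized problems. Existence, comparison and stability follow in Section~\ref{sec:proofs}. The flux is identified in Section~\ref{sec:ident}, and Section~\ref{sec:BK} treats the operator \eqref{eq:BK}.

\section{Entropy solutions and the main results}\label{sec:results}

\subsection{Level measures and entropy dissipation}
We set $\sign0=0$ and
$$
\chi(k,r):=\tfrac12\bigl(\sign(r-k)+\sign k\bigr).
$$
Thus $\chi(k,0)=0$ and $\int\beta(k)\chi(k,r)\,dk=\int_0^r\beta$. For $u\in L^\infty(Q)$ and $v\in L^1(Q)$, let $u_\#v$ be the measure $I\mapsto\int_{[u\in I]}v$ on $\R$. A function of the level $k$ is identified with the measure having that density. The operators $\nabla$ and $\Div$ act in $x$.

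A \emph{flux} is a bounded linear map $\ph\mapsto J_\ph$ from $C^1(\overline Q)$ to the space of $\R^N$-valued measures on some interval $[-M,M]$, with the total variation norm $\|\cdot\|$. We always take $M\ge\|u\|_\infty,\|u_0\|_\infty$. The flux is \emph{integrable} if $J_\ph=u_\#(\sigma\ph)$ for some $\sigma\in L^1(Q)^N$.

Given $u$ and $J$, put $g:=f-\psi(u)$. For $\ph\in\D([0,T)\times\R^N)$ define
\begin{align*}
\rho_\ph&:=u_\#\ph,\qquad P_\ph(k):=-\int_Q\chi(k,u)\nabla\ph,\qquad D_\ph:=\sum_{j=1}^NJ^j_{\partial_j\ph},\\
m_\ph(k)&:=\int_Q\chi(k,u)\Bigl[(b(u)-b(k))\pt\ph+(\ff(u)-\ff(k))\cdot\nabla\ph+g\ph\Bigr]\\
&\qquad-\int_\R\chi(k,l)\,D_\ph(dl)+\int_\Om\chi(k,u_0)(b(u_0)-b(k))\,\ph(0,\cdot),\\
\Lambda(\ph)&:=\int_Q\bigl[b(u)\pt\ph+\ff(u)\cdot\nabla\ph+g\ph\bigr]-D_\ph(\R)+\int_\Om b(u_0)\ph(0,\cdot).
\end{align*}
These quantities depend only on $\ph|_{\overline Q}$, so functions of $t$ alone may be used as $\ph$. The functions $m_\ph$ and $P_\ph$ are bounded and vanish for $|k|>M$. Like $\chi(\cdot,r)$, they have one-sided limits at every $k$ and equal the mean of these limits.

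Suppose that $u\in L^2(0,T;H^1_0(\Om))$ is a bounded weak solution, that $\sigma=\fa(u,\nabla u)\in L^2(Q)^N$, and that $J_\ph=u_\#(\sigma\ph)$. The test function $\ph\int_0^u\beta$ and the chain rule of \cite{AL,CW} then give
\begin{equation}\label{eq:regular}
P_\ph=u_\#(\ph\nabla u),\qquad m_\ph=u_\#(\ph\,\sigma\cdot\nabla u).
\end{equation}
By monotonicity, such a solution has the properties below.

\subsection{Entropy solutions and process solutions}

\begin{defi}[entropy solution]\label{def:sol}
A function $u\in L^\infty(Q)$ is an entropy solution of $(P)$ if there is a flux $J$ such that:
\begin{itemize}
\item[(D1)] $\Lambda(\ph)=0$ for all $\ph\in\D([0,T)\times\Om)$;
\item[(D2)] for all $\xi\in\R^N$ and $0\le\ph\in\D([0,T)\times\R^N)$, as measures in $k$,
$$
m_\ph\ \ge\ \xi\cdot J_\ph+\fa(k,\xi)\cdot(P_\ph-\xi\rho_\ph).
$$
\end{itemize}
If $\Om$ is neither convex nor $C^1$, the flux is required to be integrable.
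\end{defi}

For $\xi=0$, (D2) says $m_\ph\ge0$. These are the semi-Kruzhkov inequalities of \cite{Ca}. As there, the boundary condition is encoded by allowing $\ph\ne0$ on $\Sigma$.

\begin{defi}[process solution]
A process solution of $(P)$ is defined in the same way, with $u$, $g$ and $\sigma$ depending on an additional variable $\alpha\in(0,1)$ and with all integrals over $Q$ replaced by integrals over $Q\times(0,1)$. We speak of a \emph{local process solution with source $g$} if $g$ is an arbitrary element of $L^\infty(Q\times(0,1))$ and (D1), (D2) are required only for $\ph$ vanishing near $t=0$.
\end{defi}

\subsection{Well-posedness of problem $(P)$}

\begin{theo}\label{th:comp}
Assume $(H_1)$--$(H_4)$. Let $u,\hat u$ be entropy solutions with data $(u_0,f)$ and $(\hat u_0,\hat f)$. Then for a.e.\ $t\in(0,T)$,
\begin{multline*}
\int_\Om(b(u)-b(\hat u))^+(t)+\int_0^t\!\!\int_\Om(\psi(u)-\psi(\hat u))^+\\
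\le\int_\Om(b(u_0)-b(\hat u_0))^++\int_0^t\!\!\int_\Om\Bigl[\one_{[u>\hat u]}(f-\hat f)+\one_{[u=\hat u]}(f-\hat f)^+\Bigr].
\end{multline*}
In particular, the data determine $b(u)$ and $\psi(u)$.
\end{theo}

\begin{theo}\label{th:exist}
Assume $(H_1)$--$(H_4)$. Then $(P)$ has a least entropy solution $\underline u$ and a greatest entropy solution $\overline u$. They coincide if $b+\psi$ is strictly increasing. If $(H_{int})$ holds, every entropy solution admits an integrable flux.
\end{theo}

Let $(P_n)$ be problems in $Q$ with coefficients and data $(b_n,\psi_n,\ff_n,\fa_n;u_0^n,f_n)$, each satisfying $(H_1)$--$(H_4)$. We write $(P_n)\to(P)$ if
\begin{itemize}
\item[(C1)] $b_n,\psi_n,\ff_n$ converge to $b,\psi,\ff$ locally uniformly;
\item[(C2)] $u_0^n,f_n$ are bounded in $L^\infty$, and $b_n(u^n_0)\to b(u_0)$, $f_n\to f$ in $L^1$;
\item[(C3)] $\fa_n$ is bounded on bounded sets uniformly in $n$, and $\fa_n\to\fa$ in $L^1_{loc}(\R\times\R^N)$;
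\item[(C4)] $\lim_{s\downarrow0}\limsup_n\sup_{|r|\le M}\bigl(\fa_n(r,se)\cdot e-h(r,e)\bigr)\le0$ for all $M$ and $e$;
\item[(C5)] if $\Om$ is neither convex nor $C^1$, $(H_{int})$ holds uniformly in $n$.
\end{itemize}
Conditions (C3), (C4) follow from locally uniform convergence of $\fa_n$, as in the vanishing viscosity limit. They also allow singular limits, such as $p\to1$ for the $p$-Laplacian.

\begin{theo}\label{th:stab}
Assume $(H_1)$--$(H_4)$, let $(P_n)\to(P)$, and let $u_n$ be any entropy solution of $(P_n)$. Then
$$
(u_n-\overline u)^++(\underline u-u_n)^+\to0\quad\text{in }L^1(Q).
$$
Consequently $b_n(u_n)\to b(\overline u)$ and $\psi_n(u_n)\to\psi(\overline u)$ in $L^1(Q)$. Moreover, $\phi(u_n)\to\phi(\overline u)$ in $L^1(Q)$ for every continuous nondecreasing $\phi$ such that $\phi(\underline u)=\phi(\overline u)$.
\end{theo}

Thus a monotone function of $u$ is stable as soon as the limit problem determines it.

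The last theorem shows that (D2) contains the constitutive law whenever that law has a meaning. Its second part concerns fluxes that, at each level, are coercive in some directions and vanish in the others:
$$
\left|\begin{array}{l}
\text{there is a Borel field of orthogonal projections $\Pi(r)$ such that}\\
\fa(r,\xi)=\Pi(r)\fa(r,\Pi(r)\xi)\text{ and, for each fixed $r$,}\\
\fa(r,\xi)\cdot\xi/|\xi|\to\infty\text{ as $|\xi|\to\infty$ in the range of $\Pi(r)$.}
\end{array}\right.
\leqno(H_{dir})
$$
This covers \eqref{eq:BK}, symmetric matrices $A(r)$, and the fluxes $\fa_0(r,\phi'(r)\xi)$.

\begin{theo}\label{th:ident}
Assume $(H_1)$--$(H_3)$. Let $u\in L^\infty(Q)$ and $\sigma\in L^1(Q)^N$ satisfy {\rm(D1)} with $J_\ph=u_\#(\sigma\ph)$.

{\rm(i)} If {\rm(D2)} holds and $\nabla u$ is a Radon measure in $Q$ with absolutely continuous part $\nabla^au$, then $\sigma\in\A(u,\nabla^au)$ a.e.

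{\rm(ii)} Assume $(H_{dir})$. Then {\rm(D2)} holds if and only if there are a measurable field $w=\Pi(u)w$ and Borel sets $I_j\uparrow\R$ with $\one_{I_j}(u)w\in L^1(Q)^N$ such that, for all $0\le\ph\in\D([0,T)\times\R^N)$,
\begin{equation}\label{eq:ident}
\Pi P_\ph=u_\#(\ph w)\ \text{on each }I_j,\qquad\sigma\in\A(u,w)\ \text{a.e.},\qquad m_\ph\ge u_\#(\ph\,\sigma\cdot w).
\end{equation}
In this case $\sigma\cdot w\in L^1(Q)$.
\end{theo}

\section{Notation and preliminary lemmas}\label{sec:lemmas}

We write $z=(t,x)$ and $U=(0,T)\times\R^N$. A \emph{kernel} is a smooth, even, compactly supported probability density $K$ on $\R^{N+1}$, and $K_\eps=\eps^{-N-1}K(\cdot/\eps)$.

Let $\Xi\subset\R^N$ be dense, $\zeta\in\A(r,\xi)$ and $v\in\R^N$. Let $\xi_j\in\Xi$ approach $\xi$ from the direction $v$. Then \eqref{eq:A} and local boundedness give
\begin{equation}\label{eq:approach}
\xi_j\to\xi,\qquad\liminf_j\fa(r,\xi_j)\cdot v\ge\zeta\cdot v .
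\end{equation}
It follows that rational $\xi'$ suffice in \eqref{eq:A}, that $\A(r,\cdot)$ is maximal monotone, and that $\A(r,\xi)$ is the closed convex hull of the cluster values of $\fa(r,\cdot)$ at $\xi$. The set $Z(r):=\A(r,0)$ is compact, convex and contains $0$. Its support function is $h(r,\cdot)$. Since $Z(r)$ is locally bounded in $r$, $(H_3)$ makes $h$ jointly continuous. Also $0\le h(r,\xi)\le\fa(r,\xi)\cdot\xi$.

The first lemma is a pointwise form of (D2). We fix $\ph\ge0$ and drop it from the notation. Primes denote Lebesgue densities of measures on $\R$, and the superscript $s$ denotes singular parts.

\begin{lem}\label{lem:point}
Let $\Xi\subset\R^N$ be countable and dense. The inequality in {\rm(D2)} holds for all $\xi$ if and only if
\begin{align}
m&\ge\xi\cdot J'+\fa(k,\xi)\cdot(P-\xi\rho')&&\text{for a.e.\ $k$ and all }\xi\in\Xi,\label{eq:ac}\\
e\cdot J^s&\le h(k,e)\,\rho^s&&\text{for all }e\in\R^N.\label{eq:sing}
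\end{align}
In this case, for a.e.\ $k$, \eqref{eq:ac} holds for all $\xi\in\R^N$. Moreover,
\begin{equation}\label{eq:key}
m(k\pm)\ge h(k,P(k\pm))\ \text{ for every }k,\qquad m\rho-P\cdot J\ge0\ \text{ as a measure.}
\end{equation}
\end{lem}

\begin{proof}
The singular part of (D2) reads $\xi\cdot J^s\le\fa(k,\xi)\cdot\xi\,\rho^s$. It follows from \eqref{eq:sing}. Conversely, it gives \eqref{eq:sing} if we take $\xi=se$, divide by $s$ and let $s\downarrow0$. By \eqref{eq:approach} with $v=P-\xi\rho'$, inequality \eqref{eq:ac} implies that for a.e.\ $k$,
\begin{equation}\label{eq:acfull}
m\ge\xi\cdot J'+\zeta\cdot(P-\xi\rho')\qquad\text{for all }\xi\in\R^N,\ \zeta\in\A(k,\xi).
\end{equation}
This proves the equivalence.

With $\xi=0$, \eqref{eq:acfull} gives $m\ge h(k,P)$ a.e. The first part of \eqref{eq:key} follows by continuity of $h$. Averaging the two one-sided inequalities and using convexity, we get $m(k)\ge h(k,P(k))$ for every $k$. By \eqref{eq:sing}, $J^s$ has a density with respect to $\rho^s$ that takes values in $Z(k)$. Hence $P\cdot J^s\le m\rho^s$.

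Since $\zeta\cdot\xi\ge0$, \eqref{eq:acfull} remains true when $\rho'$ is replaced by $\rho'+\delta$, $\delta>0$. The choice $\xi=P/(\rho'+\delta)$ then gives $m(\rho'+\delta)\ge P\cdot J'$. Let $\delta\to0$.
\end{proof}

\begin{lem}\label{lem:even}
Let $K$ be a kernel and $v,w\in L^\infty(\R^{N+1})$. As $\eps\to0$,
$$
\int K_\eps(y-y')\sign(v(y)-w(y'))\,dy'\ \rightharpoonup\ \sign(v(y)-w(y))\quad\text{weakly-$*$ in }L^\infty.
$$
\end{lem}

\begin{proof}
On $[v\ne w]$ there is convergence at every Lebesgue point of $w$. Let $B\subset[v=w]$ be bounded and measurable. Since $\int_B\int_{B^c}K_\eps(y-y')\to0$, the integral of the left-hand side over $B$ equals
$$
\int_B\int_BK_\eps(y-y')\sign(v(y)-v(y'))\,dy'dy+o(1).
$$
The double integral is zero by antisymmetry.
\end{proof}

The next lemma controls the flux carried through $\Sigma$ by the facet $[u=0]$. That flux vanishes if $Z(0)=\{0\}$, in particular if $\fa$ is continuous.

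\begin{lem}\label{lem:facet}
Let $Z\ni0$ be a compact convex subset of $\R^N$. Let $\nu:U\to[0,1]$ and $V:U\to\R^N$ be measurable and vanish outside $Q$, with $V\in(1-\nu)Z$ a.e. Assume that $\Div V$ is a Radon measure on $U$, and that $\zeta\cdot\nabla\nu\le m$ for all $\zeta\in Z$, where $m\ge0$ is a Radon measure. Let $\gamma$ and $\mu$ be the densities of $\Div V$ and $m$ with respect to $\HH^N|_\Sigma$. Then for every kernel $K$ and $\HH^N$-a.e.\ $z\in\Sigma$,
$$
\limsup_{\eps\to0}\ (K_\eps*\nu)(z)\,\bigl(\mu(z)+\gamma(z)\bigr)\le\tfrac12\mu(z).
$$
\end{lem}

\begin{proof}
The distributions $\zeta\cdot\nabla\nu$, $\zeta\in Z$, are Radon measures and span a finite-dimensional space. Their densities $c_\zeta$ with respect to $\HH^N|_\Sigma$ satisfy $c_\zeta\le\mu$. At $\HH^N$-a.e.\ $z\in\Sigma$, the sets $(Q-z)/\eps$ converge to a half-space $H=\{(t,x)\,|\,x\cdot n>0\}$. By the Besicovitch differentiation theorem \cite{AFP}, we may also assume that for each of the measures $\lambda=\zeta\cdot\nabla\nu$ and $\lambda=\Div V$, the rescalings $\eps^{-N}\lambda(z+\eps\,\cdot)$ converge to $\HH^N|_{\partial H}$ times the density of $\lambda$ at $z$.

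Fix such a point, and let $(\tilde\nu,\tilde V)$ be any weak-$*$ limit point of $(\nu,V)(z+\eps\,\cdot)$. We must show that $(\mu+\gamma)\int K\tilde\nu\le\mu/2$. Put $\ell:=\max_{\zeta\in Z}\zeta\cdot n\ge0$. The functions $\tilde\nu,\tilde V$ vanish outside $H$, and
$$
\tilde V\cdot n\le(1-\tilde\nu)\ell,\qquad\Div\tilde V=\gamma\,\HH^N|_{\partial H},\qquad\zeta\cdot\nabla\tilde\nu=c_\zeta\,\HH^N|_{\partial H}.
$$
Test the second relation with the product of a cut-off in $x\cdot n$, nonincreasing on $[0,\infty)$, and a cut-off of width $R\to\infty$ in the remaining variables. This gives $\gamma\le\operatorname{ess\,sup}_H\tilde V\cdot n$.

If $\ell=0$, then $\gamma\le0$, and the claim follows from $\int K\tilde\nu\le\int_HK=\frac12$. If $\ell>0$, choose $\zeta\in Z$ with $\zeta\cdot n=\ell$ and put $\bar\nu:=c_\zeta/\ell$. The function $\tilde\nu-\bar\nu\one_H$ is constant along $\zeta$ and vanishes outside $H$, so it is zero. Hence $\int K\tilde\nu=\bar\nu/2$, and
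$\bar\nu\gamma\le\bar\nu(1-\bar\nu)\ell\le(1-\bar\nu)\mu$. This is the claim.
\end{proof}

Fix a smooth nonincreasing function $\tau_1$ with $\tau_1(0)=1$ and $\tau_1=0$ on $[1,\infty)$, and put $\tau_s(t)=\tau_1(t/s)$.

\begin{lem}\label{lem:initial}
Every process solution of $(P)$ satisfies
$$
\lim_{s\downarrow0}\int_0^1\!\!\int_Q|b(u)-b(u_0)|\,|\tau_s'|=0 .
$$
\end{lem}

\begin{proof}
Let $\vartheta=\vartheta(x)$ be smooth with $0\le\vartheta\le1$, and let $\ph=\tau_s\vartheta$. Taking for $\xi$ the coordinate vectors multiplied by $\pm R$ in (D2), we get
$$
R\,|J^j_\ph|\le m_\ph+C_R(|P_\ph|+\rho_\ph).
$$
Here $0\le m_\ph\le m_{\tau_s}\le C$, because $D_{\tau_s}=0$. The measures $|P_\ph|$ and $\rho_\ph$ have mass $O(s)$. Letting $s\to0$ and then $R\to\infty$ gives $\|J_{\tau_s\vartheta}\|\to0$. By linearity this holds for every smooth $\vartheta$.

Now let $0\le\theta\in\D(\Om)$ and $k\in\R$. We have $m_{\tau_s\theta}(k)\ge0$ by \eqref{eq:key}. By (D1), the part of $m_{\tau_s\theta}(k)$ containing $\sign k$ vanishes. Therefore
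$$
\int_0^1\!\!\int_Q|b(u)-b(k)|\,|\tau_s'|\,\theta\le\int_\Om|b(u_0)-b(k)|\,\theta+Cs+\|D_{\tau_s\theta}\|,
$$
and the last two terms tend to zero. The resulting bound on the upper limit extends by density to all $0\le\theta\in L^1(\Om)$. Apply it with $(k,\theta)=(k_i,\one_{\Om_i})$, where the $\Om_i$ form a finite partition of $\Om$ and $\sum k_i\one_{\Om_i}$ is uniformly close to $u_0$, and sum over $i$.
\end{proof}

\section{Proof of the $L^1$ contraction principle}\label{sec:contraction}

\begin{prop}\label{prop:main}
Let $u$ be a local process solution with source $g$. Put
\begin{align*}
E&:=\int_0^1\!\!\int_0^1|b(u(\alpha))-b(u(\alpha'))|\,d\alpha\,d\alpha',\\
G&:=2\int_0^1\!\!\int_0^1\sign(u(\alpha)-u(\alpha'))\,g(\alpha)\,d\alpha\,d\alpha'.
\end{align*}
Then $\frac d{dt}\int_\Om E\le\int_\Om G$ in $\D'(0,T)$.
\end{prop}

\begin{proof}
Extend $u$ and $g$ by zero to $U$. Let $\nu_+(z)$, $\nu_-(z)$, $\nu_0(z)$ be the measures of the sets of $\alpha$ where $u(z,\alpha)$ is positive, negative, zero, for $z\in Q$. Extend these three functions by zero, and let $\nu_{\rm ext}=\one_{U\setminus Q}$.

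\smallskip
\emph{Step 1: an identity.} Let $\omega$ be a kernel and $K=\omega*\omega$. We write $v^\omega=\omega_\eps*v$ and $v^K=K_\eps*v$. For $z$ in a compact subset of $U$ and small $\eps$, take $\ph_z=\omega_\eps(z-\cdot)$ as test function. Denote the corresponding objects by $\rho^z,P^z,J^z,m^z,\Lambda^z$, and put
$$
\pi^z:=\rho^z+\nu^\omega_{\rm ext}(z)\,\delta_0,\qquad X^z(k):=\int\sign(l-k)\,\pi^z(dl),\qquad\Gamma^z:=u_\#(g\ph_z).
$$
Thus $\pi^z$ is the law of the extended $u$ under the probability density $\ph_z$. The measures $\pi^z$ and $J^z$ depend smoothly on $z$ in total variation norm. Since $\chi(k,0)=0$, the integrals defining $P^z$ and $m^z$ may be taken over $U$. We get $P^z=\frac12\nabla X^z$ and $D_{\ph_z}=-\Div J^z$. With $\fq(l,k):=\sign(l-k)(\ff(l)-\ff(k))$, we have for every $k$
\begin{align*}
2m^z(k)={}&\sign(k)\,\Lambda^z-\pt\!\int|b(l)-b(k)|\,\pi^z(dl)-\Div\!\int\fq(l,k)\,\pi^z(dl)\\
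&+\int\sign(l-k)\,(\Gamma^z+\Div J^z)(dl).
\end{align*}
Integrate this against $2\pi^z(dk)$. The functions $|b(l)-b(k)|$ and $\fq(l,k)$ are symmetric in $(l,k)$. Moreover $\int\sign(l-k)\,\pi^z(dk)=-X^z(l)$ and
$$
\int X^z\,d(\Div J^z)=\Div\int X^z\,dJ^z-2\int P^z\cdot dJ^z .
$$
The result is
\begin{equation}\label{eq:identity}
\pt E_\eps+\Div(F_\eps-S_\eps)+4W_\eps=G_\eps+2R_\eps,
\end{equation}
where
\begin{align*}
E_\eps&=\iint|b(l)-b(k)|\,\pi^z(dl)\pi^z(dk),&F_\eps&=\iint\fq(l,k)\,\pi^z(dl)\pi^z(dk),\\
G_\eps&=-2\int X^z\,d\Gamma^z,&S_\eps&=-2\int X^z\,dJ^z,\\
W_\eps&=\int m^z\,d\rho^z-\int P^z\cdot dJ^z,&R_\eps&=(\nu_+^\omega-\nu_-^\omega)\Lambda^z-2\nu^\omega_{\rm ext}\,m^z(0).
\end{align*}
By \eqref{eq:key}, $W_\eps\ge0$.

\smallskip
\emph{Step 2: limits of the bulk terms.} For a.e.\ $z$, $\pi^z$ converges weakly to the law of $u(z,\cdot)$. The integrands in $E_\eps$ and $F_\eps$ are continuous. Hence $E_\eps\to E$ and $F_\eps\to F$ in $L^1_{loc}(U)$, with $F$ independent of $\omega$. For $\Theta\in\D(U)$, the integral $\int\Theta G_\eps$ equals, up to $O(\eps)$,
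$$
2\int_0^1\!\!\int_0^1\!\!\iint\Theta(y)g(y,\alpha)K_\eps(y-y')\sign(u(y,\alpha)-u(y',\alpha'))\,dy'dy\,d\alpha\,d\alpha'.
$$
So $G_\eps\to G$ in $\D'(U)$ by Lemma~\ref{lem:even}. If the flux is integrable, the same argument gives
\begin{equation}\label{eq:S}
S_\eps\to S:=2\int_0^1\!\!\int_0^1\sign(u(\alpha)-u(\alpha'))\,\sigma(\alpha)\,d\alpha\,d\alpha'\quad\text{in }\D'(U),
\end{equation}
and $S$ is also independent of $\omega$.

\smallskip
\emph{Step 3: the structure of $\Lambda$.} By \eqref{eq:key}, the distributions $m_\pm:\ph\mapsto m_\ph(0\pm)$ are nonnegative Radon measures on $U$. Since $P_\ph(0\pm)=\pm\langle\nabla\nu_\pm,\ph\rangle$, \eqref{eq:key} also gives
\begin{equation}\label{eq:mpm}
\pm\zeta\cdot\nabla\nu_\pm\le m_\pm\qquad\text{for all }\zeta\in Z(0).
\end{equation}
By \eqref{eq:sing}, $e\cdot J_\ph(\{0\})\le h(0,e)\int\nu_0\ph$ for all $e$ and all $\ph\ge0$. Hence $J_\ph(\{0\})=\int V\ph$ for a bounded field $V\in\nu_0Z(0)$. Splitting $\Lambda$ according to the sign of the level, we find
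$$
\Lambda=m_+-m_-+\int_0^1g\one_{[u=0]}\,d\alpha+\Div V\qquad\text{in }\D'(U).
$$
By (D1), $\Lambda$ is supported in $\Sigma$. So the divergence of $V$ in $Q$ is a measure, finite on $(t_1,t_2)\times\Om$ for $0<t_1<t_2<T$. A bounded field with finite divergence measure in a Lipschitz domain has a bounded normal trace \cite{An}. Thus $\Div V$ is a Radon measure on $U$, and its restriction to $\Sigma$ is $\gamma\HH^N|_\Sigma$ with $\gamma$ bounded. Consequently
\begin{equation}\label{eq:Lambda}
\Lambda=(m_+-m_-)|_\Sigma+\gamma\,\HH^N|_\Sigma .
\end{equation}

\smallskip
\emph{Step 4: the boundary term.} Let $0\le\Theta\in\D(U)$ and $\delta\ge0$. Suppose that
\begin{equation}\label{eq:half}
\liminf_{\eps\to0}\nu^K_{\rm ext}(z)\ge\tfrac12-\delta\qquad\text{for every }z\in\Sigma\cap\operatorname{supp}\Theta .
\end{equation}
We claim that
\begin{equation}\label{eq:R}
\limsup_{\eps\to0}\int\Theta R_\eps\le2\delta\int_\Sigma\Theta\,d(m_++m_-).
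\end{equation}
For bounded $v$ and a Radon measure $\lambda$, one has $\int\Theta v^\omega\lambda^\omega=\int\Theta v^K\,d\lambda+O(\eps)$. Moreover $2m^z(0)=(m_++m_-)^\omega(z)$. Using \eqref{eq:Lambda} and discarding nonpositive terms, we obtain
$$
\int\Theta R_\eps\le\sum_\pm\Bigl[\int_\Sigma\Theta\,(\nu^K_\pm-\nu^K_{\rm ext})\,dm_\pm\pm\int_\Sigma\Theta\,\nu_\pm^K\gamma\,d\HH^N\Bigr]+O(\eps).
$$
Write $m_\pm|_\Sigma=\mu_\pm\HH^N|_\Sigma+m^s_\pm$ with $m_\pm^s$ singular to $\HH^N|_\Sigma$. Since $\nu^K_\pm\le1-\nu^K_{\rm ext}$, \eqref{eq:half} and Fatou's lemma bound the upper limit of the contribution of $m^s_\pm$ by $2\delta\int\Theta\,dm^s_\pm$.

At $\HH^N$-a.e.\ point of $\Sigma$ we have $\nu_{\rm ext}^K\to\frac12$. By \eqref{eq:mpm} and $\nu_0\le1-\nu_\pm$, Lemma~\ref{lem:facet} applies to $(\pm Z(0),\nu_\pm,\pm V,m_\pm)$. It gives
$$
\limsup_{\eps\to0}\bigl[\nu^K_\pm(\mu_\pm\pm\gamma)-\nu^K_{\rm ext}\mu_\pm\bigr]\le0\qquad\HH^N\text{-a.e.\ on }\Sigma.
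$$
Another application of Fatou's lemma proves \eqref{eq:R}.

\smallskip
\emph{Step 5: conclusion.} Let $0\le\tau\in\D(0,T)$. If $\Om$ is convex or $C^1$, then \eqref{eq:half} holds with $\delta=0$ on all of $\Sigma$, because $K$ gives mass $\frac12$ to every half-space through the origin. Test \eqref{eq:identity} with $\Theta=\tau(t)\theta(x)$, where $\theta=1$ near $\overline\Om$. For small $\eps$, $F_\eps$ and $S_\eps$ vanish on the support of $\nabla\theta$. Step~2 and \eqref{eq:R} give $-\int E\tau'\le\int G\tau$.

Otherwise the flux is integrable. Choose finitely many $0\le\theta_i\in\D(\R^N)$ with $\sum\theta_i=1$ near $\overline\Om$, and open circular cones $\mathcal C_i$, such that $x-y\notin\Om$ for all $x\in\partial\Om\cap\operatorname{supp}\theta_i$ and all small $y\in\mathcal C_i$. Let $\delta>0$. Contracting a fixed kernel in the space directions orthogonal to the axis of $\mathcal C_i$, we get a kernel $\omega_i$ such that $\omega_i*\omega_i$ gives mass at least $\frac12-\delta$ to $\R\times\mathcal C_i$. Then \eqref{eq:half} holds for $\omega=\omega_i$ and $\Theta=\tau\theta_i$. By Step~2 and \eqref{eq:R},
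$$
-\int E\,\tau'\theta_i-\int\tau\,(F-S)\cdot\nabla\theta_i\le\int G\,\tau\theta_i+4\delta\int_\Sigma\tau\theta_i\,d(m_++m_-).
$$
As $F$ and $S$ do not depend on $i$, the flux terms cancel in the sum over $i$. Let $\delta\to0$.
\end{proof}

We draw two consequences. First, let $u$ be a process solution of $(P)$. Then $G=-\iint|\psi(u(\alpha))-\psi(u(\alpha'))|\,d\alpha\,d\alpha'$. The function $\int_\Om E$ is nonincreasing, and by Lemma~\ref{lem:initial} its limit at $t=0$ is zero. Hence $E=G=0$, that is,
\begin{equation}\label{eq:reduction}
\text{$b(u)$ and $\psi(u)$ do not depend on $\alpha$.}
\end{equation}

Second, let $u,\hat u$ be entropy solutions as in Theorem~\ref{th:comp}, with fluxes $J,\hat J$ and sources $g,\hat g$. Consider the process equal to $(u,g)$ for $\alpha<\frac12$ and to $(\hat u,\hat g)$ for $\alpha>\frac12$, with flux $\frac12(J+\hat J)$. Its $\rho_\ph,P_\ph,m_\ph,\Lambda$ are the averages of those of $u$ and $\hat u$, so it is a local process solution. For this process, $E=\frac12|b(u)-b(\hat u)|$ and $G=\frac12\sign(u-\hat u)(g-\hat g)$. Proposition~\ref{prop:main} and Lemma~\ref{lem:initial} give, for a.e.\ $t$,
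\begin{equation}\label{eq:contraction}
\begin{split}
\int_\Om|b(u)-b(\hat u)|(t)&+\int_0^t\!\!\int_\Om|\psi(u)-\psi(\hat u)|\\
&\le\int_\Om|b(u_0)-b(\hat u_0)|+\int_0^t\!\!\int_\Om|f-\hat f|.
\end{split}
\end{equation}

\section{Regularized problems and a priori estimates}\label{sec:apriori}

For $0<\lambda\le1$, let $Y=Y_\lambda(r,\xi)$ be the unique solution of $Y\in\A(r,\xi-\lambda Y)$. This is the Yosida approximation \cite{Br}. It is monotone and $\frac1\lambda$-Lipschitz in $\xi$, and $|Y_\lambda|\le|\fa|$. As $\lambda\to0$ it converges to $\fa(r,\xi)$ wherever $\A(r,\xi)$ is a singleton, hence for a.e.\ $\xi$ \cite{AA}. It is a Borel function, because its graph is defined by countably many Borel inequalities.

Let $(P^\lambda)$ be problem $(P)$ with $b$ and $\fa$ replaced by
$$
b^\lambda(r)=b(r)+\lambda r,\qquad\fa^\lambda(r,\xi)=\lambda\xi+\frac1{2\lambda}\int_{r-\lambda}^{r+\lambda}Y_\lambda(r',\xi)\,dr'.
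$$
The flux $\fa^\lambda$ is continuous and monotone, and
$$
\fa^\lambda\cdot\xi\ge\lambda|\xi|^2,\qquad|\fa^\lambda|\le C_\lambda|\xi|,\qquad|\fa^\lambda(r,\xi)-\fa^\lambda(r',\xi)|\le C_\lambda|r-r'||\xi|.
$$
For such nondegenerate problems the following is known; see \cite{AL,CW}, or \cite[Theorems 2.1 and 2.3]{ABKO} with $\phi=\mathrm{Id}$ and $p=2$. There is a bounded weak solution in $L^2(0,T;H^1_0(\Om))$, which obeys the maximum principle. The solutions $u,\hat u$ for two sets of data satisfy, for a.e.\ $t$,
\begin{equation}\label{eq:weakcomp}
\begin{split}
\int_\Om(b(u)-b(\hat u))^+(t)&+\int_0^t\!\!\int_\Om(\psi(u)-\psi(\hat u))^+\\
&\le\int_\Om(b(u_0)-b(\hat u_0))^++\int_0^t\!\!\int_\Om(f-\hat f)^+
\end{split}
\end{equation}
with $b^\lambda$ in place of $b$.

\begin{lem}\label{lem:diag}
We have $(P^\lambda)\to(P)$ along every sequence $\lambda\to0$. If $(P_n)\to(P)$, there are $\bar\lambda_n>0$ such that $(P_n^{\lambda_n})\to(P)$ whenever $0<\lambda_n\le\bar\lambda_n$. Condition $(H_{int})$ is inherited by the regularized fluxes, uniformly in $\lambda$.
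\end{lem}

\begin{proof}
Conditions (C1)--(C3) follow from the properties of $Y_\lambda$ and a diagonal choice of $\bar\lambda_n\to0$. For $Y=Y_\lambda(r,se)$, \eqref{eq:A} gives $(\fa(r,2se)-Y)\cdot(se+\lambda Y)\ge0$. Therefore, for bounded $r$ and $s\le1$,
$$
Y_\lambda(r,se)\cdot e\le\fa(r,2se)\cdot e+C\lambda/s ,
$$
and the same holds for each $\fa_n$ with one constant $C$. Together with the continuity of $h$, this gives (C4).

The inequality in $(H_{int})$ is closed, and convex in the value of $\fa$. So it holds on $\A$. It then holds for $Y_\lambda$, since $Y\cdot(\xi-\lambda Y)\le Y\cdot\xi$, and it survives averaging in $r$. Finally $\lambda|\xi|\le\eps\lambda|\xi|^2+1/\eps$.
\end{proof}

\begin{lem}\label{lem:apriori}
Let $(P_n)\to(P)$. There are $n_0,M,C$ such that for $n\ge n_0$ and $\lambda\le1$, the solution $v$ of $(P^\lambda_n)$ and $\sigma=\fa^\lambda_n(v,\nabla v)$ satisfy
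$$
|v|\le M,\qquad\int_Q\sigma\cdot\nabla v\le C,\qquad\|v_\#(\sigma\ph)\|\le C\|\ph\|_{C^1(\overline Q)}.
$$
\end{lem}

\begin{proof}
Let $L$ bound all $|u_0^n|$ and $|f_n|$. If $\psi(+\infty)=+\infty$, choose $k\ge L$ with $\psi(k)>L$. For large $n$ we have $\psi_n(k)\ge L$, and the maximum principle gives $v\le k$. Otherwise $b(+\infty)=+\infty$, and the maximum principle gives $b^\lambda_n(v)\le b_n^\lambda(L)+LT$, which bounds $v$ from above for large $n$. The lower bound is symmetric.

The second estimate follows from \eqref{eq:regular} with $\ph=\tau(t)$ nonincreasing and $\tau\uparrow1$, because $D_\tau=0$.

For the third, let $0\le\ph\in C^1(\overline Q)$ and $|\xi|=1$. Multiply the monotonicity inequality $\xi\cdot\sigma\le\sigma\cdot\nabla v-\fa_n^\lambda(v,\xi)\cdot(\nabla v-\xi)$ by $\ph$ and apply $v_\#$. Since $v_\#(\ph\nabla v)=P_\ph$,
$$
\xi\cdot v_\#(\sigma\ph)\le v_\#(\ph\,\sigma\cdot\nabla v)+C(|P_\ph|+\rho_\ph).
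$$
The right-hand side is a nonnegative measure of mass at most $C\|\ph\|_{C^1}$. A general $\ph$ is the difference of $\ph+\|\ph\|_\infty$ and $\|\ph\|_\infty$.
\end{proof}

\begin{prop}\label{prop:compact}
Let $(P_n)\to(P)$ and $(P_n^{\lambda_n})\to(P)$, and let $v_n$ solve $(P_n^{\lambda_n})$. Then there is a process solution $u$ of $(P)$ such that, along a subsequence,
\begin{equation}\label{eq:young}
\beta(v_n)\rightharpoonup\int_0^1\beta(u(\cdot,\alpha))\,d\alpha\quad\text{weakly-$*$ in $L^\infty(Q)$, for all }\beta\in C(\R).
\end{equation}
Its flux is integrable if $(H_{int})$ holds uniformly in $n$.
\end{prop}

\begin{proof}
In this proof $b_n,\fa_n$ denote the regularized coefficients, and $\sigma_n=\fa_n(v_n,\nabla v_n)$. We pass to a subsequence with three properties:
\begin{itemize}
\item \eqref{eq:young} holds for some bounded $u$ (see \cite{EGH});
\item $J^n_\ph:=(v_n)_\#(\sigma_n\ph)\rightharpoonup J_\ph$ for all $\ph$, for some flux $J$ (Lemma~\ref{lem:apriori});
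\item $\fa_n(\cdot,\xi)\to\fa(\cdot,\xi)$ in $L^1_{loc}(\R)$ for all $\xi$ in a countable dense set $\Xi$ (by (C3)).
\end{itemize}
Condition (D1) passes to the limit.

Fix $\ph\ge0$ and drop it from the notation. We have $\rho^n\rightharpoonup\rho$. The functions $P^n$ and $m^n$ are uniformly bounded. They converge weakly-$*$ to $P$ and $m$, because integration against a continuous $\beta(k)$ turns each integrand into a continuous function of $v_n$ or of $l$, and because the initial integrand is $(b_n(u_0^n)-b_n(k))^\pm\ph(0,\cdot)$ for $\pm k>0$. By \eqref{eq:regular},
\begin{equation}\label{eq:D2n}
\xi\cdot J^n\le m^n-\fa_n(k,\xi)\cdot P^n+(\fa_n(k,\xi)\cdot\xi)\,\rho^n .
\end{equation}
The last term needs care, since $\rho^n$ may concentrate.

Let $e\in\R^N$ and $\eps>0$. Take $\xi=se$ in \eqref{eq:D2n}, with $s$ small and fixed. By (C4), for large $n$,
\begin{equation}\label{eq:small}
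e\cdot J^n\le(h(k,e)+\eps)\,\rho^n+C_\eps\,dk .
\end{equation}
Let $n\to\infty$, take singular parts, and let $\eps\to0$. This gives \eqref{eq:sing}.

Now fix $\xi\in\Xi$ and put $q_n=\fa_n(\cdot,\xi)\cdot\xi$, $q=\fa(\cdot,\xi)\cdot\xi$. Let $k_0\in\R$. Since $h(k_0,\xi)\le q(k_0)$, we have $h(k,\xi)\le q(k_0)+\eps$ for $k$ near $k_0$. Use \eqref{eq:D2n} on the set where $q_n\le q(k_0)+\eps$. On its complement, where $|q_n-q(k_0)|>\eps$, use \eqref{eq:small} with $e=\xi$. In a neighbourhood of $k_0$ we obtain, for large $n$,
$$
\xi\cdot J^n\le m^n-\fa_n(k,\xi)\cdot P^n+C'_\eps\,|q_n-q(k_0)|+(q(k_0)+2\eps)\,\rho^n .
$$
Every term now passes to the limit. For a.e.\ $k_0$, the limit inequality can be differentiated at $k_0$, and $k_0$ is a Lebesgue point of $q$. This gives
$$
\xi\cdot J'\le m-\fa(k_0,\xi)\cdot P+(q(k_0)+2\eps)\rho'\qquad\text{at }k_0 .
$$
Letting $\eps\to0$ yields \eqref{eq:ac}. By Lemma~\ref{lem:point}, (D2) holds.

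Finally, assume $(H_{int})$ uniformly in $n$. Push the densities $1$, $\sigma_n$ and $\sigma_n\cdot\nabla v_n$ forward to $\overline Q\times[-M,M]$ by $z\mapsto(z,v_n(z))$. Along a subsequence these measures have weak limits $\brho$, $\mathbf J$ and $\mathbf m$, with $|\mathbf J|\le\eps\mathbf m+C_\eps\brho$ for every $\eps>0$. Hence $\mathbf J=\tilde\sigma\brho$ for some $\tilde\sigma\in L^1(\brho)$. The function $\sigma(z,\alpha)=\tilde\sigma(z,u(z,\alpha))$ represents $J$.
\end{proof}

\section{Proof of comparison, existence and continuous dependence}\label{sec:proofs}

Suppose first that $\psi$ is strictly increasing. By \eqref{eq:reduction}, the process of Proposition~\ref{prop:compact} does not depend on $\alpha$. It is therefore an entropy solution, and \eqref{eq:young} implies strong convergence. By \eqref{eq:contraction} the entropy solution is unique. Thus
\begin{equation}\label{eq:strict}
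\left|\begin{array}{l}
\text{if $\psi$ is strictly increasing, $(P)$ has exactly one entropy solution, and}\\
\text{every sequence $v_n$ as in Proposition~\ref{prop:compact} converges to it in $L^1(Q)$.}
\end{array}\right.
\end{equation}
In this case \eqref{eq:weakcomp} passes to the limit $\lambda\to0$. Also, under $(H_{int})$ the solution admits an integrable flux.

\begin{proof}[Proof of Theorem~\ref{th:comp}]
We allow $u$ and $\hat u$ to correspond to different functions $\psi,\hat\psi$, and put $g=f-\psi(u)$, $\hat g=\hat f-\hat\psi(\hat u)$. For $\kappa>0$, the function $u$ is an entropy solution of the problem in which $(\psi,f)$ is replaced by $(\kappa\,\mathrm{Id},\,g+\kappa u)$. The same holds for $\hat u$. Apply \eqref{eq:weakcomp} to these two problems. The function
$$
\bigl(g-\hat g+\kappa(u-\hat u)\bigr)^+-\kappa(u-\hat u)^+
$$
is bounded by $|g-\hat g|$ and converges pointwise as $\kappa\to\infty$. We get
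\begin{equation}\label{eq:gcomp}
\begin{split}
\int_\Om(b(u)-b(\hat u))^+(t)\le{}&\int_\Om(b(u_0)-b(\hat u_0))^+\\
&+\int_0^t\!\!\int_\Om\Bigl[\one_{[u>\hat u]}(g-\hat g)+\one_{[u=\hat u]}(g-\hat g)^+\Bigr].
\end{split}
\end{equation}
For $\hat\psi=\psi$ this is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
For $|\delta|\le1$, let $(P[\delta])$ be the problem in which $(\psi,f)$ is replaced by $(\psi+|\delta|\arctan,\,f+2\delta)$. Its total source $f-\psi(r)+2\delta-|\delta|\arctan r$ is nonincreasing in $r$ and strictly increasing in $\delta$.

Let $u,\hat u$ be entropy solutions of $(P[\delta])$, $(P[\hat\delta])$ with $\delta<\hat\delta$. Then $g<\hat g$ on $[u\ge\hat u]$, so \eqref{eq:gcomp} forces $u\le\hat u$ a.e. For $\delta\ne0$, \eqref{eq:strict} provides a unique solution $u[\delta]$. These functions are therefore nondecreasing in $\delta$. The limits
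$$
\overline u:=\lim_{\delta\downarrow0}u[\delta],\qquad\underline u:=\lim_{\delta\uparrow0}u[\delta]
$$
exist in $L^1(Q)$, and every entropy solution of $(P)=(P[0])$ lies between them.

We have $(P[1/n])\to(P)$. By Lemma~\ref{lem:diag} and \eqref{eq:strict}, we can choose $\lambda_n$ so that $(P[1/n]^{\lambda_n})\to(P)$ and the solution $v_n$ of this problem satisfies $\|v_n-u[1/n]\|_{L^1}\le1/n$. Then $v_n\to\overline u$ in $L^1(Q)$, and $\overline u$ is an entropy solution by Proposition~\ref{prop:compact}. The same argument applies to $\underline u$.

If $b+\psi$ is strictly increasing, Theorem~\ref{th:comp} gives $\underline u=\overline u$. Finally, every entropy solution $u$ is the unique solution of the problem with $(\mathrm{Id},g+u)$ in place of $(\psi,f)$. Hence it admits an integrable flux under $(H_{int})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
Fix $\delta\ne0$ and let $u_n[\delta]$ solve $(P_n[\delta])$. We have $(P_n[\delta])\to(P[\delta])$. Choose $\lambda_n$ so that $(P_n[\delta]^{\lambda_n})\to(P[\delta])$ and the solution of this problem is within $1/n$ of $u_n[\delta]$ in $L^1(Q)$. Then \eqref{eq:strict} shows that $u_n[\delta]\to u[\delta]$ in $L^1(Q)$.

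For $\delta>0$ we have $u_n[-\delta]\le u_n\le u_n[\delta]$. Therefore
$$
\limsup_n\int_Q\bigl[(u_n-\overline u)^++(\underline u-u_n)^+\bigr]\le\int_Q\bigl[(u[\delta]-\overline u)+(\underline u-u[-\delta])\bigr],
$$
and the right-hand side tends to zero with $\delta$. By Lemma~\ref{lem:apriori}, the functions $u_n[\pm1]$, and hence $u_n$, are uniformly bounded for large $n$. The assertion on $\phi(u_n)$ follows by uniform continuity and monotonicity of $\phi$. By Theorem~\ref{th:comp} it applies to $\phi=b$ and $\phi=\psi$, and (C1) completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:ident}}\label{sec:ident}

Let $(u,\sigma)$ satisfy (D1), (D2). As $u$ does not depend on $\alpha$, the limits $E,F,G,S$ of Section~\ref{sec:contraction} vanish. On compact subsets of $Q$, $R_\eps=0$ for small $\eps$. Since $W_\eps\ge0$, \eqref{eq:identity} gives
\begin{equation}\label{eq:W}
W_\eps\to0\quad\text{in }L^1_{loc}(Q).
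\end{equation}
This fact replaces the convergence of the energy in Minty's argument.

\begin{lem}\label{lem:minty}
Let $\Pi(k)$ be a Borel field of orthogonal projections with $\fa(k,\xi)=\Pi(k)\fa(k,\Pi(k)\xi)$. Let $I\subset\R$ be Borel, $w\in L^1_{loc}(Q)^N$, and let $\varsigma\ge0$ be a singular Radon measure on $Q$. Assume that
$$
|\Pi P_\ph-u_\#(\ph w)|(I)\le\int\ph\,d\varsigma\qquad\text{for all }0\le\ph\in\D(Q).
$$
Then $\sigma\in\A(u,w)$ a.e.\ on $[u\in I]$.
\end{lem}

\begin{proof}
Suppose first that $I$ is a null set. Then $|\int_{[u\in I]}w\ph|\le\int\ph\,d\varsigma$, so $w=0$ a.e.\ on $[u\in I]$. By \eqref{eq:sing}, $\sigma\in Z(u)=\A(u,0)$ a.e.\ there. Removing a null set from $I$, we may now assume that $u_\#1$ is absolutely continuous on $I$.

By \eqref{eq:W}, $W_\eps\to0$ a.e.\ along a sequence. Fix a rational $\xi$. Almost every $z\in[u\in I]$ is a Lebesgue point of $\one_I(u)$, $\sigma$, $w$ and $\fa(u,\xi)$, at which $\varsigma$ has density zero and $W_\eps(z)\to0$. Fix such a point. Write $m,P,\rho',J'$ for the functions of $k$ associated with $\ph_z$, and put
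\begin{align*}
A&=\sigma(z)-\fa(u(z),\xi),&B&=w(z)-\xi,\\
A_\eps&=J'-\rho'\,\fa(k,\xi),&B_\eps&=\Pi P-\rho'\xi .
\end{align*}
On $I$, the function $A_\eps-\rho'A$ is the density of $u_\#\bigl((\sigma-\fa(u,\xi)-A)\ph_z\bigr)$. Treating $B_\eps$ likewise, with the help of the hypothesis, we get
\begin{equation}\label{eq:leb}
\int_I\rho'\,dk\to1,\qquad\int_I\bigl(|A_\eps-\rho'A|+|B_\eps-\rho'B|\bigr)\,dk\to0 .
\end{equation}
Inequality \eqref{eq:ac} for slopes in $\ker\Pi(k)$ shows that $J'=\Pi J'$ a.e. Hence $A_\eps=\Pi A_\eps$. Multiplying \eqref{eq:ac} by $\rho'$, we find
$$
m\rho'-P\cdot J'\ge-A_\eps\cdot(P-\rho'\xi)=-A_\eps\cdot B_\eps .
$$

Suppose that $A\cdot B=-2c<0$. Let $I_\eps$ be the subset of $I\cap[-M,M]$ where $A_\eps\cdot B_\eps\le-c(\rho')^2$. By \eqref{eq:leb} and Chebyshev's inequality, $\int_{I_\eps}\rho'\to1$. By \eqref{eq:key} and the Cauchy--Schwarz inequality,
$$
W_\eps(z)\ge c\int_{I_\eps}(\rho')^2\ge\frac c{2M}\Bigl(\int_{I_\eps}\rho'\Bigr)^2\to\frac c{2M}.
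$$
This is a contradiction. So $(\sigma-\fa(u,\xi))\cdot(w-\xi)\ge0$ a.e.\ on $[u\in I]$ for all rational $\xi$, which is the assertion.
\end{proof}

\emph{Proof of (i).} For continuous $\beta$ with $|\beta|\le1$, the chain rule in $BV$ \cite{AFP}, applied for a.e.\ $t$, shows that $\nabla\int_0^u\beta-\beta(u)\nabla^au$ is a measure bounded by the singular part $|\nabla^su|$. Thus Lemma~\ref{lem:minty} applies with $\Pi=\mathrm{Id}$, $I=\R$, $w=\nabla^au$ and $\varsigma=N|\nabla^su|$.

\smallskip
\emph{Proof of (ii).} If \eqref{eq:ident} holds, then on each $I_j$ the difference of the two sides of (D2) is at least $u_\#\bigl(\ph\,(\sigma-\fa(u,\xi))\cdot(w-\xi)\bigr)\ge0$.

Conversely, assume (D2). Define Borel functions
$$
c_s(k):=\inf\bigl\{\fa(k,\xi)\cdot\xi/|\xi|\ \big|\ \xi\in\Pi(k)\mathbf Q^N,\ |\xi|>s\bigr\}\in[0,+\infty].
$$
By $(H_{dir})$, $c_s\uparrow+\infty$ pointwise as $s\to\infty$. Where $\Pi P_\ph\ne0$, let $\xi\in\Pi(k)\mathbf Q^N$ tend to $2s\,\Pi P_\ph/|\Pi P_\ph|$ in \eqref{eq:ac}. This gives
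\begin{equation}\label{eq:coercive}
\min(c_s,s)\,|\Pi P_\ph|\le m_\ph+C_s\,u_\#\bigl((1+|\sigma|)\ph\bigr)\qquad\text{for }\ph\ge0 .
\end{equation}

A bilinear form in $(\ph,\beta)$ that is nonnegative on nonnegative functions is given by a Radon measure in $(z,k)$. Let $\mathbf m$ be the measure associated with $\int\beta m_\ph\,dk$. Taking $\ph=\tau(t)$ nonincreasing shows that $\mathbf m$ is finite. Let $\brho$ be the image of Lebesgue measure on $Q$ under $z\mapsto(z,u(z))$, and put $I_j=[c_j\ge1]$.

By \eqref{eq:coercive}, each component of $\int_{I_j}\beta\,\Pi P_\ph\,dk$ is a difference of two nonnegative forms, and is given by a finite measure $\lambda$ with
$$
\min(c_s,s)\,|\lambda|\le\mathbf m+C_s(1+|\sigma|)\brho\qquad\text{for every }s .
$$
Take the parts singular to $\brho$ and let $s\to\infty$. It follows that $\lambda\ll\brho$. The densities are consistent in $j$ and define a field $w=\Pi(u)w$ with the first property in \eqref{eq:ident}. The second follows from Lemma~\ref{lem:minty}, applied to $I_j$ and $\one_{I_j}(u)w$ with $\varsigma=0$.

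Finally, (D2) now says that the density of $\mathbf m$ with respect to $\brho$ is at least $\xi\cdot\sigma+\fa(u,\xi)\cdot(w-\xi)$ a.e., for all rational $\xi$. Letting $\xi\to w(z)$ gives $\mathbf m\ge(\sigma\cdot w)\brho$. This is the third property. Since $\sigma\cdot w\ge0$, it also gives $\sigma\cdot w\in L^1(Q)$. \qed

\section{Well-posedness for the doubly nonlinear anisotropic problem}\label{sec:BK}

We end by stating the result for
$$
\begin{cases}
\displaystyle\pt u+\Div\ff(u)=\sum_{i=1}^N\partial_i\bigl(|\partial_iA_i(u)|^{p_i-2}\partial_iA_i(u)\bigr)+f&\text{in }Q,\\
u|_{t=0}=u_0\ \text{ in }\Om,\qquad u=0\ \text{ on }\Sigma,
\end{cases}
\leqno(S)
$$
in terms of a chain rule and an explicit dissipation, as in \cite{CP,BK1,BK2}. Let $1<p_i<\infty$, and let $A_i$ be locally Lipschitz and nondecreasing with $A_i(0)=0$. Fix nonnegative, locally bounded Borel representatives of $A_i'$ and put $d_i:=(A_i')^{1-1/p_i}$. Functions on $Q$ are extended by zero to $U$.

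\begin{theo}\label{th:BK}
Let $\Om$ be a bounded Lipschitz domain, $\ff$ continuous with $\ff(0)=0$, $u_0\in L^\infty(\Om)$ and $f\in L^\infty(Q)$. There is exactly one $u\in L^\infty(Q)$ with the following properties.

{\rm(a)} There are $V_i\in L^{p_i}(Q)$ such that $\partial_i\int_0^u\beta d_i=\beta(u)V_i$ in $\D'(U)$ for every locally bounded Borel function $\beta$. In particular $\partial_iA_i(u)\in L^{p_i}(U)$.

{\rm(b)} With $\sigma_i=|\partial_iA_i(u)|^{p_i-2}\partial_iA_i(u)$, the equation and the initial condition hold weakly against $\D([0,T)\times\Om)$.

{\rm(c)} For all convex $\eta\in C^2(\R)$ with $\eta(0)=\eta'(0)=0$ and all $0\le\ph\in\D([0,T)\times\R^N)$,
\begin{multline*}
\int_Q\Bigl[\eta(u)\pt\ph+\Bigl(\int_0^u\eta'\,d\ff-\eta'(u)\sigma\Bigr)\cdot\nabla\ph+\eta'(u)f\ph\Bigr]+\int_\Om\eta(u_0)\ph(0,\cdot)\\
\ge\int_Q\eta''(u)\sum_{i=1}^N|V_i|^{p_i}\ph .
\end{multline*}
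This function is the entropy solution of $(S)$, so Theorems~\ref{th:comp} and~\ref{th:stab} apply to it.
\end{theo}

\begin{proof}
Problem $(S)$ is $(P)$ with $b=\mathrm{Id}$, $\psi=0$ and $\fa_i(r,\xi)=d_i(r)^{p_i}|\xi_i|^{p_i-2}\xi_i$. Conditions $(H_1)$--$(H_3)$ are clear, and $(H_{int})$ holds by Remark~\ref{rem:int}. Condition $(H_{dir})$ holds with $\Pi(r)$ the projection onto the coordinates $i$ for which $d_i(r)>0$. Also $\A=\{\fa\}$. The left-hand side in (c) equals $\int\eta''(k)m_\ph(k)\,dk$.

By Theorem~\ref{th:exist} there is a unique entropy solution $u$, and it admits an integrable flux $\sigma$. Take $w$ from Theorem~\ref{th:ident}(ii) and put $V_i=d_i(u)w_i$. Then $\sum|V_i|^{p_i}=\sigma\cdot w\in L^1(Q)$. The first relation in \eqref{eq:ident} gives (a) for $\beta\one_{I_j}$, and hence for $\beta$ by dominated convergence. The choice $\beta=(A_i')^{1/p_i}$ gives $\partial_iA_i(u)=A_i'(u)w_i$. So $\sigma=\fa(u,w)$ is the field in (b), and (b) is (D1). The third relation in \eqref{eq:ident} is (c).

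Conversely, let $u$ satisfy (a)--(c). Taking $\beta=\one_{[d_i=0]}$ in (a) shows that $V_i=0$ a.e.\ where $d_i(u)=0$. Put $w_i=0$ there and $w_i=V_i/d_i(u)$ elsewhere. Let $I_j$ be the set of $k$ such that no $d_i(k)$ lies in $(0,1/j)$. Then (D1) and \eqref{eq:ident} hold, so $u$ is the entropy solution by Theorem~\ref{th:ident}(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} G. Alberti and L. Ambrosio, A geometrical approach to monotone functions in $\R^n$, \emph{Math. Z.} 230 (1999), 259--316.

\bibitem{AL} H. W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.} 183 (1983), 311--341.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AmW} K. Ammar and P. Wittbold, Existence of renormalized solutions of degenerate elliptic-parabolic problems, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 133 (2003), 477--496.

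\bibitem{ABKO} B. Andreianov, M. Bendahmane, K. H. Karlsen and S. Ouaro, Well-posedness results for triply nonlinear degenerate parabolic equations, \emph{J. Differential Equations} 247 (2009), 277--302.

\bibitem{AnW} B. Andreianov and P. Wittbold, Convergence of approximate solutions to an elliptic-parabolic equation without the structure condition, \emph{NoDEA} 19 (2012), 695--717.

\bibitem{ABCM} F. Andreu, C. Ballester, V. Caselles and J. M. Maz\'on, The Dirichlet problem for the total variation flow, \emph{J. Funct. Anal.} 180 (2001), 347--403.

\bibitem{ACM} F. Andreu, V. Caselles and J. M. Maz\'on, The Cauchy problem for a strongly degenerate quasilinear equation, \emph{J. Eur. Math. Soc.} 7 (2005), 361--393.

\bibitem{ACMM} F. Andreu, V. Caselles, J. M. Maz\'on and S. Moll, The Dirichlet problem associated to the relativistic heat equation, \emph{Math. Ann.} 347 (2010), 135--199.

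\bibitem{An} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} 135 (1983), 293--318.

\bibitem{BK1} M. Bendahmane and K. H. Karlsen, Renormalized entropy solutions for quasi-linear anisotropic degenerate parabolic equations, \emph{SIAM J. Math. Anal.} 36 (2004), 405--422.

\bibitem{BK2} M. Bendahmane and K. H. Karlsen, Uniqueness of entropy solutions for doubly nonlinear anisotropic degenerate parabolic equations, \emph{Contemp. Math.} 371, Amer. Math. Soc., 2005.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{Ca} J. Carrillo, Entropy solutions for nonlinear degenerate problems, \emph{Arch. Ration. Mech. Anal.} 147 (1999), 269--361.

\bibitem{CW} J. Carrillo and P. Wittbold, Uniqueness of renormalized solutions of degenerate elliptic-parabolic problems, \emph{J. Differential Equations} 156 (1999), 93--121.

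\bibitem{CP} G.-Q. Chen and B. Perthame, Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 645--668.

\bibitem{DP} R. J. DiPerna, Measure-valued solutions to conservation laws, \emph{Arch. Rational Mech. Anal.} 88 (1985), 223--270.

\bibitem{EGH} R. Eymard, T. Gallou\"et and R. Herbin, Finite volume methods, in \emph{Handbook of Numerical Analysis} VII, North-Holland, 2000.

\bibitem{Fi} S. Fitzpatrick, Representing monotone operators by convex functions, \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} 20 (1988), 59--65.

\bibitem{GMP} L. Giacomelli, S. Moll and F. Petitta, Optimal waiting time bounds for some flux-saturated diffusion equations, \emph{Comm. Partial Differential Equations} 42 (2017); arXiv:1607.01245.

\bibitem{Kr} S. N. Kruzhkov, First order quasilinear equations in several independent variables, \emph{Math. USSR Sb.} 10 (1970), 217--243.

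\bibitem{KR} A. Kurganov and P. Rosenau, Effects of a saturating dissipation in Burgers-type equations, \emph{Comm. Pure Appl. Math.} 50 (1997), 753--771.

\bibitem{LW} Y. Li and Q. Wang, Homogeneous Dirichlet problems for quasilinear anisotropic degenerate parabolic-hyperbolic equations, \emph{J. Differential Equations} 252 (2012), 4719--4741.

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, A kinetic formulation of multidimensional scalar conservation laws and related equations, \emph{J. Amer. Math. Soc.} 7 (1994), 169--191.

\bibitem{NPV} A. Nastasi, E. Pe\~na Ayala and M. Vestberg, Existence, comparison principle and uniqueness for fully nonlinear anisotropic evolution equations, \emph{Nonlinear Analysis}.

\bibitem{Pe} B. Perthame, Uniqueness and error estimates in first order quasilinear conservation laws via the kinetic entropy defect measure, \emph{J. Math. Pures Appl.} 77 (1998), 1055--1064.

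\end{thebibliography}

\end{document}
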